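\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thmA}{Theorem \ref{Mult}}
\newtheorem*{thmB}{Theorem \ref{Ladder}}
\numberwithin{equation}{section}

\begin{document}
\title{Doubling and tripling maximal real complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sharpness of Harnack's bound for real complete intersection curves in $\PP^n$. We give a recursive construction which multiplies the degree of one equation of a maximal curve by $2$ or by $3$. It preserves maximality and recreates the auxiliary data that it uses, so that it can be iterated indefinitely.

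We deduce that, for every $n$, Harnack's bound is attained by an intersection of $n-1$ hypersurfaces of degree $d$ whenever $d=2^a3^b$. It is also attained for every multidegree all but two of whose entries have the form $2^a$ or $3\cdot 2^a$, and for every multidegree with at most three entries greater than $3$. The case of an arbitrary multidegree is not settled.
\end{abstract}

\tableofcontents

\section{Introduction}\label{SecIntro}

The purpose of this article is to construct real algebraic curves of arbitrary codimension with as many connected components as the degrees of their equations allow.

By the theorem of Harnack and Klein, the real part $\R C$ of a nonsingular, geometrically connected real projective curve $C$ of genus $g$ satisfies
\begin{equation}\label{HK}
b_0(\R C)\leq g+1 .
\end{equation}
The curve is called \textit{maximal} when equality holds. If $C\subset\PP^n$ is a complete intersection of multidegree $(d_1,\ldots,d_{n-1})$, the adjunction formula turns (\ref{HK}) into
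\begin{equation}\label{Bound}
b_0(\R C)\leq 2+\frac12\, d_1\cdots d_{n-1}\,(d_1+\cdots+d_{n-1}-n-1).
\end{equation}
We ask for which multidegrees this bound is attained.

A. Harnack \cite{Har} showed that it always is when $n=2$, and D. Hilbert \cite{Hil} constructed maximal curves on quadric surfaces. In higher dimension, I. Itenberg and O. Viro have announced the existence of maximal hypersurfaces and complete intersections of all degrees (see \cite{Ber} and \cite{DK}). To our knowledge, no proof has appeared. Their article \cite{IV} and B. Bertrand's article \cite{Ber} construct families which are maximal up to an error term, as the degree tends to infinity in a fixed ambient space.

Those constructions rely on combinatorial patchworking, which has recently been shown to have limits in higher codimension. E. Pasquereau \cite{Pas} used it to obtain maximal curves of multidegree $(d,d)$ in $\PP^3$. He also proved that for $n\geq4$ and $d\geq n+1$, no T-curve built on a unimodular triangulation of the $n$-simplex of side $d$ is maximal.

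We use the older method of small perturbations instead. To raise the degree of an equation, Harnack's induction needs two hypersurface sections of the initial curve which are entirely real and lie on disjoint intervals of one component. The resulting curve comes with only one such section, so the induction cannot simply be restarted on the next equation. Our main observation is that both sections can be recovered when the degree is multiplied by $2$ or by $3$.

Let us make this precise. By a \textit{curve} we mean a nonsingular real complete intersection curve, given together with its equations, and by a \textit{form} a real homogeneous polynomial. An \textit{interval} of a curve $C$ is a subset of $\R C$ homeomorphic to $[0,1]$. We say that a form is \textit{concentrated} on the interval $I$ if all its complex zeros on $C$ are simple and lie in the interior of $I$. A \textit{pair of type $(k,l)$} on $C$ consists of two forms, of degrees $k$ and $l$, concentrated on two disjoint intervals of the same component of $\R C$.

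\begin{thm}[Multiplication Theorem]\label{Mult}
Let $P\subset\PP^n$ be a maximal curve of multidegree $(d_1,\ldots,d_{n-2},e)$ which carries a pair of type $(e,2e)$. Then for every $m\geq1$, there exists a maximal curve of multidegree $(d_1,\ldots,d_{n-2},me)$.

Moreover, if $m\leq3$, this curve can be chosen so that it again carries a pair of type $(e,2e)$.
\end{thm}

The first assertion is Harnack's argument, carried out on a surface. The second one is what allows us to iterate.

Call \textit{ladder} a finite sequence $1=e_0<e_1<\cdots<e_r$, with $r\geq0$, in which each ratio $e_{i+1}/e_i$ is $2$ or $3$. Repeated use of the Multiplication Theorem gives the following result.

\begin{thm}\label{Ladder}
Let $e_0,\ldots,e_r$ be a ladder and let $n\geq2$. Let $(d_1,\ldots,d_{n-1})$ be a multidegree such that
\begin{enumerate}
\item $d_3$ is a multiple of $e_r$, if $n\geq4$;
\item for each $j\geq4$, there is an index $i$ such that $d_j\in\{e_i,2e_i,3e_i\}$.
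\end{enumerate}
Then there exists a maximal curve of multidegree $(d_1,\ldots,d_{n-1})$ in $\PP^n$.
\end{thm}

Nothing is required of $d_1$ and $d_2$, and the entries may be listed in any order. The most telling special cases are the following.

\begin{thm}\label{Cor}
For every $n\geq2$, the bound (\ref{Bound}) is attained in each of the following cases:
\begin{enumerate}
\item $d_1=\cdots=d_{n-1}=2^a3^b$ for some $a,b\geq0$;
\item all the $d_j$, with at most two exceptions, belong to $\{2^a,\;3\cdot2^a \mid a\geq0\}$;
\item all the $d_j$, with at most two exceptions, belong to $\{3^b,\;2\cdot3^b \mid b\geq0\}$;
\item at most three of the $d_j$ are greater than $3$.
\end{enumerate}
\end{thm}

\begin{remark}
For each $n\geq4$, the first case includes infinitely many degrees $d\geq n+1$. In those degrees maximal curves exist, although maximal T-curves do not by Pasquereau's theorem.
\end{remark}

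\begin{remark}
These results fall short of a complete answer. For instance, they do not cover the multidegree $(5,5,5,5)$ in $\PP^5$.
\end{remark}

The plan of the article is the following. In Section \ref{SecPert}, we describe how two maximal curves lying on one surface can be glued into a third, and what becomes of concentrated forms in the process. Section \ref{SecMethod} contains the construction and the proof of the Multiplication Theorem. In Section \ref{SecAppl}, we build the curves from which the recursion starts and prove Theorems \ref{Ladder} and \ref{Cor}. Numerical examples are given in Section \ref{SecExpl}, and we discuss the limits of the method in Section \ref{SecConcl}.

\section{The method of small perturbations}\label{SecPert}

Smoothing the union of two curves which oscillate around each other is the classical technique of \cite{Har} and \cite{Hil}; see \cite{Vir} for a survey. We need a version which holds on a complete intersection surface and keeps track of both curves symmetrically, so we give the proofs.

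Throughout Sections \ref{SecPert} and \ref{SecMethod}, we fix forms $f_1,\ldots,f_{n-2}$ and write $Y\subset\PP^n$ for their common zero locus. Given one more form $p$, we write $V(p)=Y\cap\{p=0\}$. Saying that $V(p)$ is a curve means that the differentials of $f_1,\ldots,f_{n-2},p$ are independent at each of its complex points. In that case $V(p)$ is geometrically connected, and $Y$ is a nonsingular surface in a neighborhood of it. The surface $Y$ may be singular elsewhere.

\subsection{Concentrated forms}

\begin{lemma}\label{Powers}
Let $a$ be a form, let $C_1,\ldots,C_k$ be curves, and suppose that for each $i$ the form $a$ is concentrated on an interval $I_i$ of $C_i$. Then for every $j\geq1$, there is a form of degree $j\deg a$ which is concentrated on $I_i$ for each $i$.
\end{lemma}

\begin{proof}
Choose a form $b$ of the same degree as $a$ which vanishes at none of the zeros of $a$ on the curves $C_i$. Simple real zeros persist under small real perturbations, and the total number of zeros is fixed by B\'ezout's theorem. Hence $a+tb$ is concentrated on each $I_i$ for all small real $t$. For $t\neq t'$, the forms $a+tb$ and $a+t'b$ have no common zero on $C_i$. The product of $j$ of these forms, for distinct small values of $t$, is as required.
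\end{proof}

In particular, a curve with a pair of type $(k,l)$ has a pair of type $(k',l')$ whenever $k$ divides $k'$ and $l$ divides $l'$.

\subsection{Parallel curves}

Let $P=V(p)$ and $Q=V(q)$ be curves, and let $I\subset\R P$ and $J\subset\R Q$ be intervals. We say that $P$ and $Q$ are \textit{parallel along $(I,J)$} if the following conditions hold:
\begin{itemize}
\item The form $q$ is concentrated on $I$, and the form $p$ is concentrated on $J$. Thus $P$ and $Q$ meet transversally in $Y$, at points $z_1,\ldots,z_N$ interior to both intervals.
\item The intervals can be oriented so that both pass through $z_1,\ldots,z_N$ in this order.
\item They have lifts $\tilde I$ and $\tilde J$ to the sphere $S^n\subset\R^{n+1}$ such that each $z_i$ has the same lift in $\tilde I$ as in $\tilde J$.
\end{itemize}
The two orientations may be reversed simultaneously.

We will often use the following notation. Let $r_t$ be a family of forms depending smoothly on a real parameter $t$, and let $K$ be an interval contained in the nonsingular part of $V(r_0)$. Fix a tubular neighborhood of a slightly longer interval in $\R Y$. By the implicit function theorem, for small $t$ the real part of $V(r_t)$ is a graph in this neighborhood. We write $K^t$ for the part of the graph lying over $K$.

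Suppose that a point of $K$ belongs to $V(r_t)$ for all $t$. Then it is fixed by the isotopy from $K$ to $K^t$, and its lift is fixed by the lift of this isotopy to $S^n$. Therefore:
\begin{quote}
$(*)$ Finitely many such points occur in the same order on $K$ and on $K^t$, and have the same lifts in suitable lifts of $K$ and $K^t$.
\end{quote}

\begin{lemma}\label{Copy}
Let $P=V(p)$ be a maximal curve, and let $a$ be a form of the same degree as $p$, concentrated on an interval $I$. For small $\delta\neq0$, the curve $Q=V(p+\delta a)$ is maximal, and $P$ and $Q$ are parallel along $(I,I^\delta)$.

Moreover, a given form which is concentrated on an interval $K$ of $P$ is concentrated on the interval $K^\delta$ of $Q$ when $\delta$ is small enough.
\end{lemma}

\begin{proof}
For small $\delta$, the curve $Q$ is nonsingular and $\R Q$ is isotopic to $\R P$, so $Q$ is maximal. The scheme $P\cap Q$ is the zero scheme of $a$ on $P$. It is reduced, independent of $\delta$ and interior to $I$. Parallelism follows from $(*)$. The last assertion follows from the persistence of simple real zeros and B\'ezout's theorem.
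\end{proof}

\subsection{Gluing parallel curves}

\begin{proposition}[Gluing Proposition]\label{Glue}
Let $P=V(p)$ and $Q=V(q)$ be maximal curves, parallel along $(I,J)$. Let $O_P\subset\R P$ and $O_Q\subset\R Q$ be the components containing $I$ and $J$. Let $h$ be a form of degree $\deg p+\deg q$ with no zero on $I\cup J$.

Then for all small $\epsilon\neq0$ of a suitable sign, $R=V(pq+\epsilon h)$ is a maximal curve. It has a component $O_R$ which follows $O_P\setminus I$ from the final end of $I$ to its initial end, and then follows $O_Q\setminus J$ from the initial end of $J$ to its final end. Moreover:
\begin{enumerate}
\item If $h$ is concentrated on an interval $K\subset O_P\setminus I$, then $K^\epsilon\subset O_R$, and $P$ and $R$ are parallel along $(K,K^\epsilon)$. In particular, $p$ is concentrated on $K^\epsilon$. The same holds with the roles of $P$ and $Q$ exchanged.
\item If $h$ is concentrated both on an interval $K\subset O_P\setminus I$ and on an interval $L\subset O_Q\setminus J$, then $K^\epsilon$ and $L^\epsilon$ are disjoint. Hence $(p,q)$ is a pair on $R$.
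\item In the situation of (1), let $s$ be a given form whose complex zeros on $P$ and on $Q$ are simple and lie in $O_P\setminus(I\cup K)$ and in $O_Q\setminus J$, respectively. Then for small enough $\epsilon$, the form $s$ is concentrated on an interval of $O_R$ disjoint from $K^\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
The idea is that one choice of sign turns every bigon between consecutive points of $P\cap Q$ into a new component.

The only singularities of $V(pq)=P\cup Q$ are the nodes $z_1,\ldots,z_N$, and $h$ does not vanish at any of them. After dehomogenizing, $p/h$ and $q$ are local coordinates on $Y$ near $z_i$, in which $R$ is the hyperbola $(p/h)\,q=-\epsilon$. Away from the nodes, $R$ is a small isotopic deformation of $P\cup Q$. Thus $R$ is nonsingular for small $\epsilon\neq0$. Its complex part is obtained by joining $\C P$ and $\C Q$ with $N$ tubes, so
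\begin{equation}\label{Genus}
g(R)=g(P)+g(Q)+N-1 .
\end{equation}

We now determine $\R R$. We work on $S^n$, where forms have well-defined signs. The set $\tilde I\cup\tilde J$ is connected, so $h$ has a constant sign $\gamma$ on it. Along $\tilde I$, the form $q$ changes sign exactly at the points $z_i$. Hence its sign just after $z_i$ is $(-1)^i\alpha$, for some $\alpha=\pm1$ independent of $i$. In the same way, the sign of $p$ along $\tilde J$ just after $z_i$ is $(-1)^i\beta$. Since $z_i$ has the same lift in $\tilde I$ and $\tilde J$, the form $pq$ has sign $\alpha\beta$ in the quadrant bounded by the two half-branches leaving $z_i$. It has the same sign in the opposite quadrant, which is bounded by the two half-branches arriving at $z_i$.

Take $\epsilon$ of sign $-\alpha\beta\gamma$. Then $pq=-\epsilon h$ has sign $\alpha\beta$ on $R$ near each node. At every $z_i$, the smoothing therefore joins the two outgoing half-branches together, and the two incoming half-branches together.

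It follows that for $i=1,\ldots,N-1$, the portions of $I$ and $J$ between $z_i$ and $z_{i+1}$ close up into one component of $\R R$. The remaining portions of $O_P$ and $O_Q$, which both run from $z_N$ to $z_1$, close up into one more component. This is the component $O_R$ of the statement. The other components of $\R P$ and $\R Q$ contain no node and survive. There are $g(P)+g(Q)$ of them, as $P$ and $Q$ are maximal. In total,
\[
b_0(\R R)=g(P)+g(Q)+N ,
\]
and $R$ is maximal by (\ref{Genus}).

To prove (1), observe that the scheme $P\cap R$ is defined on $Y$ by $p=h=0$. It is thus the zero scheme of $h$ on $P$, which is reduced, independent of $\epsilon$ and interior to $K$. The interval $K$ contains no node, so $K^\epsilon$ is defined, and it lies on $O_R$ by the description above. We conclude with $(*)$.

In (2), the compact sets $K$ and $L$ are disjoint, because $P\cap Q\subset I$. Hence $K^\epsilon$ and $L^\epsilon$ are disjoint for small $\epsilon$.

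In (3), each zero of $s$ on $P\cup Q$ is a simple real zero at a nonsingular point outside $K$. It deforms into a simple zero of $s$ on $O_R\setminus K^\epsilon$. As $\deg R=\deg P+\deg Q$, these are all the complex zeros of $s$ on $R$. They form a finite subset of the open arc $O_R\setminus K^\epsilon$, so they lie in the interior of an interval contained in that arc.
\end{proof}

\section{The construction method}\label{SecMethod}

In this section, $P=V(p)$ is a maximal curve with $\deg p=e$. We are given a pair $(a,b)$ of type $(e,2e)$ on $P$. We write $A$ and $B$ for the disjoint intervals on which $a$ and $b$ are concentrated, and $O_P$ for the component containing them. Each small parameter is chosen after all the previous ones have been fixed.

\subsection{Doubling}\label{SubDouble}

We glue $P$ to a nearby copy of itself. The form $b$ is then concentrated on both curves, which is why two concentrated forms come out. Set
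\begin{equation}\label{EqDouble}
q=p+\delta a,\qquad r=pq+\epsilon b .
\end{equation}

\begin{proposition}\label{Double}
For suitable $\delta$ and $\epsilon$, the curve $R=V(r)$ is maximal. It has a component $O_R$ containing two disjoint intervals $B_1$ and $B_2$ such that:
\begin{enumerate}
\item $P$ and $R$ are parallel along $(B,B_1)$, and in particular $p$ is concentrated on $B_1$;
\item $q$ is concentrated on $B_2$.
\end{enumerate}
Thus $(p,q)$ is a pair of type $(e,e)$ on $R$.
\end{proposition}

\begin{proof}
By Lemma \ref{Copy}, for small $\delta\neq0$ the curve $Q=V(q)$ is maximal, $P$ and $Q$ are parallel along $(A,A^\delta)$, and $b$ is concentrated on $B^\delta$. The intervals $A^\delta$ and $B^\delta$ are disjoint and lie on one component of $\R Q$. In particular, $b$ has no zero on $A\cup A^\delta$. Its degree is $2e=\deg p+\deg q$.

Apply the Gluing Proposition with $h=b$, $K=B$ and $L=B^\delta$. Its parts (1) and (2) give the result, with $B_1=K^\epsilon$ and $B_2=L^\epsilon$.
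\end{proof}

\subsection{Tripling}\label{SubTriple}

We now glue $R$ to $P$. The point is that the form $q$ is concentrated on both curves, away from their intersection: on $R$ by Proposition \ref{Double}, and on $P$ because it restricts to $\delta a$.

\begin{proposition}\label{Triple}
Let $q$ and $r$ be as in Proposition \ref{Double}. There exist a form $c$ of degree $3e$ and a real number $\eta$ such that the curve
\[
T=V(pr+\eta c)
\]
is maximal, and $(p,r)$ is a pair of type $(e,2e)$ on $T$.
\end{proposition}

\begin{proof}
The curves $P$ and $R$ are maximal and parallel along $(B,B_1)$. On $P$, we have $q=\delta a$, so $q$ is concentrated on $A\subset O_P\setminus B$. On $R$, it is concentrated on $B_2\subset O_R\setminus B_1$.

By Lemma \ref{Powers}, applied to $q$ and to these two curves with $j=3$, there is a form $c$ of degree $3e=\deg p+\deg r$ which is concentrated on $A$ and on $B_2$. In particular, $c$ has no zero on $B\cup B_1$.

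Apply the Gluing Proposition to $P$ and $R$, with $(I,J)=(B,B_1)$, $h=c$, $K=A$ and $L=B_2$. For small $\eta$ of a suitable sign, $T$ is maximal, and part (2) shows that $(p,r)$ is a pair on $T$.
\end{proof}

\subsection{Arbitrary multiples}\label{SubHarnack}

The next statement is Harnack's induction, with $P$ in the role of his auxiliary line. In contrast with the two previous operations, it returns one concentrated form fewer than it is given.

\begin{proposition}\label{Harnack}
For every $m\geq1$, there is a form $r_m$ of degree $me$ such that $R_m=V(r_m)$ is a maximal curve.

If moreover a form $s$ is concentrated on an interval of $O_P$ disjoint from $A\cup B$, then $r_m$ can be chosen so that $(p,s)$ is a pair on $R_m$.
\end{proposition}

\begin{proof}
Put $I_j=A$ for odd $j$ and $I_j=B$ for even $j$. For $j=1,\ldots,m+1$, use Lemma \ref{Powers} to choose a form $h_j$ of degree $je$ concentrated on $I_j$. This is possible because $2e$ divides $je$ when $j$ is even. Define
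\[
r_1=p+\epsilon_1h_1,\qquad r_{j+1}=p\,r_j+\epsilon_{j+1}h_{j+1}.
\]
We choose the numbers $\epsilon_j$ successively so that, for $j=1,\ldots,m$:
\begin{enumerate}
\item[(i)] $R_j=V(r_j)$ is a maximal curve, and $P$ and $R_j$ are parallel along $(I_j,J_j)$, where $J_j=I_j^{\epsilon_j}$;
\item[(ii)] $h_{j+1}$ has no zero on $J_j$;
\item[(iii)] if $s$ is given, it is concentrated on an interval disjoint from $J_j$ and lying on the same component of $\R R_j$.
\end{enumerate}
Condition (ii) holds as soon as $\epsilon_j$ is small, since $h_{j+1}$ has no zero on the compact set $I_j$. For $j=1$, conditions (i) and (iii) follow from Lemma \ref{Copy}.

Suppose that the three conditions hold for some $j<m$. By (i) and (ii), the Gluing Proposition applies to $P$ and $R_j$, with $h=h_{j+1}$ and $K=I_{j+1}$. It shows that $R_{j+1}$ is maximal, and its part (1) completes (i) for $j+1$. The zeros of $s$ on $P$ lie in $O_P\setminus(I_j\cup I_{j+1})$, and its zeros on $R_j$ are controlled by (iii). Hence part (3) gives (iii) for $j+1$.

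Finally, $p$ is concentrated on $J_m$ by (i). Together with (iii), this shows that $(p,s)$ is a pair on $R_m$.
\end{proof}

\subsection{Proof of the Multiplication Theorem}

Let us recall the statement.

\begin{thmA}
Let $P\subset\PP^n$ be a maximal curve of multidegree $(d_1,\ldots,d_{n-2},e)$ which carries a pair of type $(e,2e)$. Then for every $m\geq1$, there exists a maximal curve of multidegree $(d_1,\ldots,d_{n-2},me)$.

Moreover, if $m\leq3$, this curve can be chosen so that it again carries a pair of type $(e,2e)$.
\end{thmA}

\begin{proof}
Let $Y$ be defined by the first $n-2$ equations of $P$, and let $p$ be the last one. The first assertion is contained in Proposition \ref{Harnack}.

For the second one, take $P$ itself if $m=1$. If $m=2$, Proposition \ref{Double} gives a maximal curve with a pair of type $(e,e)$, hence also with a pair of type $(e,2e)$ by Lemma \ref{Powers}. If $m=3$, use Proposition \ref{Triple}.
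\end{proof}

\section{Maximal curves in arbitrary codimension}\label{SecAppl}

\subsection{The initial curves}

A line carries as many concentrated linear forms as we like, on disjoint intervals. This lets us apply Proposition \ref{Harnack} twice before the recursion begins.

The first lemma is a well-known property of Harnack's curves, which in the language of G. Mikhalkin \cite{Mik} are in maximal position with respect to three lines. We include a proof for completeness.

\begin{lemma}\label{Plane}
For every $d\geq1$, there exist a maximal plane curve of degree $d$ and three linear forms concentrated on pairwise disjoint intervals of one of its components.
\end{lemma}

\begin{proof}
Take $Y=\PP^2$, and let $P=V(p)$ be a line. Choose four disjoint intervals $A,S,B,S'$ of $\R P$, in this cyclic order. Let $a$, $s$ and $s'$ be linear forms concentrated on $A$, $S$ and $S'$, and let $b$ be a quadratic form concentrated on $B$. Run the proof of Proposition \ref{Harnack} with $m=d$, taking each $\epsilon_j$ small enough for condition (iii) to hold for both $s$ and $s'$. It remains to separate the zeros of $s$ from those of $s'$.

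Orient $I_j$ so that, leaving it through its final end along $\R P$, one meets $S$, $I_{j+1}$ and $S'$ in this order. Give $J_j$ the corresponding orientation. We claim that, leaving $J_j$ through its final end along $\R R_j$, one meets all the zeros of $s$ before any zero of $s'$.

This is clear for $j=1$. Suppose that it holds for $j$, and leave $J_{j+1}$ through its final end. Note that $I_j$ and $I_{j+1}$ induce opposite orientations of $\R P$. By the description of $O_R$ in the Gluing Proposition, we first follow $\R P$ through $S$ up to the final end of $I_j$. We then follow $\R R_j$ from the final end of $J_j$ to its initial end, meeting the zeros of $s$ and then those of $s'$. Lastly, we follow $\R P$ from the initial end of $I_j$ through $S'$, back to $J_{j+1}$. This proves the claim for $j+1$.

Hence $p$, $s$ and $s'$ are concentrated on three disjoint intervals of one component of $R_d$.
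\end{proof}

\begin{lemma}\label{Space}
For all $d_1,d_2\geq1$, there exists a maximal curve of multidegree $(d_1,d_2)$ in $\PP^3$ with a pair of type $(1,1)$.
\end{lemma}

\begin{proof}
Let $f(x_0,x_1,x_2)$ define the curve of degree $d_1$ given by Lemma \ref{Plane}, and let $a,a',s$ be the three linear forms. Take $Y=\{f=0\}\subset\PP^3$ and $p=x_3$, so that $P=V(p)$ is that same curve. By Lemma \ref{Powers}, there is a quadratic form $b$ concentrated on the same interval as $a'$. Proposition \ref{Harnack}, with $e=1$ and $m=d_2$, gives a maximal curve of multidegree $(d_1,d_2)$ on which $(x_3,s)$ is a pair.
\end{proof}

\subsection{The recursion}

We can now prove our existence results.

\begin{thmB}
Let $e_0,\ldots,e_r$ be a ladder and let $n\geq2$. Let $(d_1,\ldots,d_{n-1})$ be a multidegree such that
\begin{enumerate}
\item $d_3$ is a multiple of $e_r$, if $n\geq4$;
\item for each $j\geq4$, there is an index $i$ such that $d_j\in\{e_i,2e_i,3e_i\}$.
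\end{enumerate}
Then there exists a maximal curve of multidegree $(d_1,\ldots,d_{n-1})$ in $\PP^n$.
\end{thmB}

\begin{proof}
The cases $n\leq3$ are covered by Lemmas \ref{Plane} and \ref{Space}, so assume $n\geq4$. The equations will climb the ladder together, and each of them stops when it reaches its prescribed degree.

For $j\geq4$, write $d_j=m_je_{i(j)}$ with $m_j\in\{1,2,3\}$. Put $i(3)=r$ and write $d_3=m_3e_r$. We show by induction on $i=0,\ldots,r$ that there exists a maximal curve $C_i\subset\PP^n$ with the following properties:
\begin{itemize}
\item It carries a pair of type $(e_i,2e_i)$.
\item Its first two equations have degrees $d_1$ and $d_2$.
\item For $j\geq3$, its $j$-th equation has degree $d_j$ if $i(j)<i$, and degree $e_i$ otherwise.
\end{itemize}

For $C_0$, take the curve of Lemma \ref{Space} and embed it in $\PP^n$ by adding the equations $x_4=\cdots=x_n=0$. It carries a pair of type $(1,2)$ by Lemma \ref{Powers}.

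Suppose that $C_i$ has been constructed, with $i<r$. Consider one after the other the indices $j\geq3$ such that $i(j)\geq i$. The corresponding equations have degree $e_i$. Apply the Multiplication Theorem to the $j$-th equation, with $m=m_j$ if $i(j)=i$, and with $m=e_{i+1}/e_i$ if $i(j)>i$. In the first case $j\neq3$, because $i<r$. Hence $m\leq3$ in both cases, and after each application the curve is maximal and carries a pair of type $(e_i,2e_i)$. This is the hypothesis needed for the next index.

Once all these indices have been treated, we have a maximal curve $C_{i+1}$ with the required degrees. As $e_i$ divides $e_{i+1}$, Lemma \ref{Powers} gives it a pair of type $(e_{i+1},2e_{i+1})$.

Finally, start from $C_r$. For each $j\geq4$ with $i(j)=r$, multiply the degree of the $j$-th equation by $m_j$, as above. The resulting curve still carries a pair of type $(e_r,2e_r)$. A last application of the Multiplication Theorem, to the third equation and with $m=m_3$, completes the proof.
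\end{proof}

\begin{proof}[Proof of Theorem \ref{Cor}]
In case (1), apply Theorem \ref{Ladder} to any ladder ending with $e_r=2^a3^b$. In case (4), list the entries in decreasing order and take $r=0$.

In cases (2) and (3), we may assume $n\geq4$. Put the exceptional entries, if there are any, among $d_1$ and $d_2$. Let $\lambda=2$ in case (2) and $\lambda=3$ in case (3). Each remaining entry can be written $d_j=m_j\lambda^{i(j)}$ with $m_j\in\{1,2,3\}$. Reorder these entries so that $i(3)$ is the largest exponent, and apply Theorem \ref{Ladder} to the ladder $1,\lambda,\ldots,\lambda^{i(3)}$.
\end{proof}

\section{Some explicit computations}\label{SecExpl}

The construction gives the number of components directly. Let $P$ be as in the Multiplication Theorem, put $\beta=b_0(\R P)$, and let $N=e\deg P$. The gluing of Subsection \ref{SubDouble} smooths $N$ nodes, and that of Subsection \ref{SubTriple} smooths $2N$ more. Therefore
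\[
b_0(\R R)=2(\beta-1)+N,\qquad b_0(\R T)=3(\beta-1)+3N-1 .
\]
Starting from a line and taking $e=1$ at each step, we obtain the following numbers of components for intersections of $k$ quadrics or $k$ cubics in $\PP^{k+1}$. They agree with (\ref{Bound}).

\begin{center}
\begin{tabular}{l|ccccc|c}
$k$ & 1 & 2 & 3 & 4 & 5 & general term\\ \hline
quadrics & 1 & 2 & 6 & 18 & 50 & $2+2^{k-1}(k-2)$\\
cubics & 2 & 11 & 56 & 245 & 974 & $2+3^k(k-1)$
\end{tabular}
\end{center}

Let us now triple, one after the other, the four equations of the curve of multidegree $(2,2,2,2)$. Here $e=2$, and $N$ takes the values $32$, $96$, $288$ and $864$. The number of components goes from $18$ to $146$, $722$, $3026$ and finally $11666$. The last curve is a maximal intersection of four sextics in $\PP^5$, a multidegree to which Pasquereau's obstruction applies.

\section{Conclusion}\label{SecConcl}

The restriction to the factors $2$ and $3$ has a simple arithmetic origin. To glue $V(p)$ and $V(q)$ without losing a concentrated form, we need a form of degree $\deg p+\deg q$ concentrated on both curves, and Lemma \ref{Powers} only provides multiples of the degrees already available. The gluing then returns a pair of type $(\deg p,\deg q)$, whereas the next equation of degree $e$ calls for a pair of type $(e,2e)$. Our procedure therefore returns to its starting point for the decompositions $2=1+1$ and $3=1+2$.

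If the second assertion of the Multiplication Theorem held for $e=1$ and all $m$, the argument of Section \ref{SecAppl} would show that (\ref{Bound}) is sharp for every multidegree. We do not know whether it holds for $m=5$.

\end{document}
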